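\documentclass{article}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Uniformity Principle for Confidence Intervals\\ and Chatterjee's Rank Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no confidence interval of vanishing length for the population version of Chatterjee's rank correlation is asymptotically valid for all continuous distributions, even if validity is only required pointwise. This answers a question left open by B\"ucher and Dette. The reason is a general principle: for a polynomial functional on a bounded, complete and convex model, any pointwise valid interval can be turned into one that is uniformly valid in finite samples and has length of the same order. We characterise the classes of copulas on which valid intervals exist, give a necessary and sufficient condition for the $m$ out of $n$ bootstrap interval to keep its level, and show that no interval of length $n^{-1/2}$ is valid on a larger smoothness class. The impossibility extends to every measure that characterises functional dependence, and to consistent tests of conditional independence.
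\end{abstract}

\section{Introduction}
\label{sec:introduction}

A coefficient that is meant to quantify dependence, and not merely to detect it, needs a confidence interval. For the classical correlation coefficients of Spearman and Kendall, such intervals are available without any smoothness assumption on the joint distribution. The rank correlation of \citet{chatterjee2021} also recognises non-monotone relationships, and it is consistent whenever the response is not constant. It is natural to hope for a confidence interval of the same generality, and a good deal of recent work has moved in this direction.

To fix notation, let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a vector $(X,Y)$ with distribution $P$, where $Y$ is not constant and has distribution $\mu$. Sort the pairs by their first coordinate, resolving ties uniformly at random, and write $Y_{(1)},\ldots,Y_{(n)}$ for the second coordinates in this order. With $r_i := \#\{j : Y_j \le Y_{(i)}\}$ and $l_i := \#\{j : Y_j \ge Y_{(i)}\}$, Chatterjee's rank correlation is
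$$
\xi_n := 1 - \frac{n\sum_{i=1}^{n-1}|r_{i+1}-r_i|}{2\sum_{i=1}^n l_i(n-l_i)},
$$
where we put $\xi_n := 0$ if all $Y_i$ coincide. It converges almost surely to the measure of \citet{dette2013},
$$
\xi = \xi(P) := \frac{1}{s}\int \mathrm{Var}\big(\PP(Y\ge y \mid X)\big)\dd\mu(y), \qquad s := \int \mathrm{Var}\big(\mathbf 1\{Y \ge y\}\big)\dd\mu(y).
$$
The value $\xi=0$ characterises independence. The value $\xi=1$ characterises complete dependence, meaning that $Y$ is almost surely a measurable function of $X$.

The random fluctuations of $\xi_n$ are well understood. For continuous distributions with $\xi<1$, \citet{linhan2022} show that
\begin{equation}
\label{eq:clt}
T_n := \sqrt n\,(\xi_n-\E\xi_n) \xrightarrow[n\to\infty]{\mathcal D} \mathcal N(0,\sigma^2) \quad\text{for some } \sigma^2>0,
\end{equation}
and \citet{kroll2024} establishes asymptotic normality without continuity. The usual bootstrap is inconsistent \citep{linhan2024}, but \citet{dettekroll2025} prove that the $m$ out of $n$ bootstrap recovers the limit in \eqref{eq:clt}. With the resulting estimator $\hat\sigma_n$ of $\sigma$ and the standard normal quantile $z = z_{1-\alpha/2}$, they propose the interval
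\begin{equation}
\label{eq:interval}
I_n := \big[\xi_n - z\hat\sigma_n/\sqrt n,\ \xi_n + z\hat\sigma_n/\sqrt n\big].
\end{equation}

These results show that $I_n$ covers $\E\xi_n$, whereas the quantity of interest is $\xi$. The bias has been bounded under smoothness conditions \citep{azadkia2021,linhan2022,auddy2024,azadkia2025}, and \citet{dettehan2026} study efficient estimation of $\xi$. In the opposite direction, \citet{buecher2024} show that useful intervals cannot be valid \emph{uniformly} over all continuous distributions, in the tradition of \citet{bahadur1956}, \citet{donoho1988} and \citet{pfanzagl1998}. They expressly leave open the more common notion of \emph{pointwise} asymptotic validity, and they name subsampling as a possible way to achieve it.

The purpose of this article is to settle the pointwise question. We show that every sequence of intervals whose length tends to zero, however slowly, has asymptotic coverage zero at some continuous distribution, and in the sense of Baire category at most distributions with a copula density. This is an instance of a principle that has nothing to do with ranks. In a large class of nonparametric problems, pointwise validity already implies the existence of uniformly valid intervals with the same order of length. We then determine exactly what remains possible for $\xi$. In particular, the interval \eqref{eq:interval} turns out to be valid on every smoothness class on which any interval of length $n^{-1/2}$ is valid.

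Several of our tools are classical. The category argument is modelled on the Banach--Steinhaus theorem. In statistics, topological arguments of this kind have been used by \citet{dembo1994} for consistent tests and by \citet{putter1996} for the bootstrap. Our lower bound at independence uses the random sign perturbations of \citet{ingster1987} and \citet{bickel1988}. Also related are the slow rate theorems of \citet{devroye1982} and \citet{ritov1990}. These exclude a deterministic rate of convergence, which does not by itself exclude an interval that finds its own rate from the data.

Section \ref{sec:main} states the general principle and its consequences. Section \ref{sec:finite} determines the bias of $\xi_n$ for an arbitrary distribution and deduces the coverage of the bootstrap interval. We draw conclusions in Section \ref{sec:conclusions}, and all proofs are collected in Section \ref{sec:proofs}.

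\section{Main Results}
\label{sec:main}

Let $\cP$ be a set of distributions on some measurable space and let $\theta:\cP\to\R$ be a parameter. A sequence of intervals consists of closed intervals $C_n=[L_n,R_n]$ whose endpoints are measurable functions of $n$ independent observations. All procedures may use additional randomness, as the bootstrap does, and the symbol $P^n$ includes this randomness. We write $|C|$ for the Lebesgue measure of $C \subseteq \R$ and call
$$
\gamma(P) := \liminf_{n\to\infty} P^n\big(\theta(P)\in C_n\big)
$$
the \emph{asymptotic coverage} at $P$. Pointwise validity at level $1-\alpha$ means that $\gamma(P)\ge 1-\alpha$ for every $P\in\cP$. Recall that a set is \emph{meagre} if it is a countable union of nowhere dense sets. By Baire's theorem, the complement of a meagre subset of a complete metric space is dense.

\begin{theorem}
\label{thm:principle}
Suppose that the following two conditions hold:
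\begin{enumerate}[(a)]
\item $\cP$ is a bounded, convex and complete subset of a normed space of finite signed measures in which convergence implies convergence in total variation.
\item $\theta$ is continuous, and there is $d\in\mathbb N$ such that $t\mapsto\theta((1-t)P+tQ)$ is a polynomial of degree at most $d$ on $[0,1]$ for all $P,Q\in\cP$.
\end{enumerate}
Let $\mathcal S$ be dense in $\cP$, let $\alpha\in(0,1)$, and let $(C_n)$ be a sequence of intervals for which $\{P:\gamma(P)>0\}$ is not meagre in $\cP$. Then there are $K\in\mathbb N$ and confidence sets $C_n'$, each a union of at most $K$ closed intervals, with the following properties:
\begin{enumerate}[(i)]
\item $P^n(\theta(P)\in C_n')\ge 1-\alpha$ for all $P\in\cP$ and all $n\in\mathbb N$.
\item Let $\mathcal Q$ be any convex set with $\mathcal S\subseteq\mathcal Q\subseteq\cP$ and let $(\varepsilon_n)$ be any positive sequence. If $|C_n|=\cO_\PP(\varepsilon_n)$ at every $P\in\mathcal Q$, then $|C_n'|=\cO_\PP(\varepsilon_{\lfloor n/K\rfloor})$ at every $P\in\mathcal Q$. The same holds with $o_\PP$ in place of $\cO_\PP$.
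\end{enumerate}
If $\{P:\gamma(P)>1/2\}$ is not meagre, then $C_n'$ can be chosen to be a single interval.
\end{theorem}

\begin{remark}~
\begin{enumerate}[(i)]
\item One sequence $(C_n')$ works for all classes $\mathcal Q$ and all rates at once. If a pointwise valid interval adapts to a scale of such classes, then so does a uniformly valid one. The theorem applies, for example, to the value of a density at a point, to $\int f^2$ and to the expected conditional covariance under a fixed design distribution. Weakening uniform to pointwise validity is therefore no way around barriers to adaptation such as that of \citet{low1997}.
\item Boundedness cannot be omitted. Student's interval is pointwise valid for the mean on all distributions with finite variance, normed by $\int(1+x^2)\dd|P|(x)$, although \citet{bahadur1956} exclude a uniformly valid one. Completeness cannot be omitted either, as is seen from the copulas with smooth densities under the $L_1$-norm (combine Corollary \ref{cor:coverage} and Lemma \ref{lem:honest} below).
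\end{enumerate}
\end{remark}

We now take $\theta=\xi$. By a \emph{copula} we mean a distribution on $[0,1]^2$ with uniform margins. On copulas, $\xi$ is a polynomial of degree two, and we obtain the answer to the question of \citet{buecher2024}.

\begin{theorem}
\label{thm:nointerval}
Let $(C_n)$ be any sequence of intervals for $\xi$ such that $|C_n|\to 0$ in probability at every copula with a polynomial density. Then
$$
\liminf_{n\to\infty}P^n\big(\xi(P)\in C_n\big)=0
$$
for all $P$ outside a meagre set, in each of the following two complete metric spaces:
\begin{enumerate}[(i)]
\item all copulas with a density, under the $L_1$-distance of the densities;
\item all copulas with a continuous density bounded by $2$, under the uniform distance of the densities.
\end{enumerate}
\end{theorem}

The condition on the length is about as weak as possible, since $[\xi_n-\varepsilon,\xi_n+\varepsilon]$ is trivially pointwise valid for every fixed $\varepsilon>0$.

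Theorem \ref{thm:nointerval} does not say at which distributions a given interval fails. To describe them, we need a measure of smoothness that is defined for every distribution. Let $F$ be the distribution function of $X$ and put $U:=F(X-)+V(F(X)-F(X-))$, where $V$ is uniform on $[0,1]$ and independent of $(X,Y)$. Then $U$ is uniform on $[0,1]$, and $U=X$ for a copula. With $G_P(u,y):=\PP(Y\ge y\mid U=u)$, define for $0\le h\le1$
\begin{equation}
\label{eq:modulus}
\Omega_P(h):=\int_0^{1-h}\!\!\int\big(G_P(u+h,y)-G_P(u,y)\big)^2\dd\mu(y)\dd u,\qquad w_P(h):=\sup_{t\le h}\Omega_P(t)^{1/2}.
\end{equation}
Translations are continuous in $L_2$, so $w_P(h)\to0$ as $h\to0$ for every $P$. Order symbols for functions of $h$ always refer to $h\to0$, with constants that may depend on $P$. We call $(C_n)$ \emph{consistent} at $P$ if both endpoints converge to $\xi(P)$ in probability.

\begin{theorem}
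\label{thm:domains}
Consider one of the following two settings:
\begin{enumerate}[(a)]
\item $\cP$ is the set of all copulas, and intervals depend on the data only through the ranks.
\item $\cP$ is the set of all copulas with a square-integrable density, and intervals are arbitrary.
\end{enumerate}
Then the following statements are equivalent for every $\mathcal M\subseteq\cP$:
\begin{enumerate}[(i)]
\item Some sequence of intervals is consistent at every $P\in\cP$ and has $\gamma(P)>0$ for every $P\in\mathcal M$.
\item There is a function $\omega$ with $\omega(h)\to0$ as $h\to0$ such that $w_P=\cO(\omega)$ for every $P\in\mathcal M$.
\item There are non-random $\varepsilon_n\to0$ such that $P^n(|\xi_n-\xi(P)|\le\varepsilon_n)\to1$ for every $P\in\mathcal M$.
\end{enumerate}
\end{theorem}

Every consistent interval thus contains a hidden smoothness assumption $\omega$, and it has asymptotic coverage zero at \emph{every} distribution that violates this assumption. No data-driven assessment of the bias yields a larger domain of validity than a suitable deterministic allowance. The failure is not confined to a sparse set of sample sizes, nor to densities that look irregular.

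\begin{corollary}
\label{cor:smooth}
Let $(C_n)$ be consistent at every distribution on $\R^2$ that has a density, let $a\in(0,1)$, and let $N_n\ge n$ be any sequence of integers. Then there is a distribution $P$ with standard normal margins and an infinitely differentiable density, which lies between $1-a$ and $1+a$ times the standard normal density on $\R^2$, such that
$$
\liminf_{n\to\infty}\ \max_{n\le k\le N_n}P^k\big(\xi(P)\in C_k\big)=0.
$$
\end{corollary}

One might hope to avoid these difficulties by replacing $\xi$ with another measure. The next result shows that the obstacle lies in the hypotheses which such measures are designed to characterise. For a test $\phi_n$ we write $P^n\phi_n$ for its probability of rejection.

\begin{theorem}~
\label{thm:tests}
\begin{enumerate}[(i)]
\item Let $\beta\in(0,1]$. If $\limsup_n P^n\phi_n<\beta$ for every completely dependent copula $P$, then the same inequality holds for some copula that is not completely dependent.
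\item Consider all distributions of $(X,Y,Z)$ for which $X$ is uniform on $[0,1]$, the variables $Y$ and $Z$ take values in $\{-1,1\}$, and the functions $x\mapsto\PP(Y=y,Z=z\mid X=x)$ are positive and continuous. Suppose that $P^n\phi_n\to1$ whenever $Y$ and $Z$ are not conditionally independent given $X$. Then $\limsup_nP^n\phi_n=1$ for all conditionally independent distributions outside a set that is meagre among them in the uniform distance.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:anymeasure}
Let $\varrho$ be any real function on copulas such that $\varrho(P)=1$ if and only if $P$ is completely dependent. Then no sequence of intervals for $\varrho$ satisfies both $\gamma(P)>1/2$ and $|C_n|\to0$ in probability at every copula $P$.
\end{corollary}

\begin{remark}~
\begin{enumerate}[(i)]
\item Corollary \ref{cor:anymeasure} requires no regularity of $\varrho$. It covers, for instance, the measures of \citet{trutschnig2011} and \citet{strothmann2024}.
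\item By Theorem \ref{thm:tests} (ii), no test of conditional independence is consistent against all alternatives while having a pointwise asymptotic level below one. This includes all tests based on the coefficient of \citet{azadkia2021}. The conclusion carries over to distributions with a density on $\R^3$, by adding independent uniform noise on $(-1,1)$ to $Y$ and $Z$. \citet{shah2020} prove impossibility under uniform control of the level, and \citet{boeken2026} obtain a pointwise result for tests with open decision regions. Here the test is arbitrary. In particular, the universal consistency asserted by \citet{gyorfi2012}, whose proof was questioned by \citet{neykov2021}, cannot hold.
\end{enumerate}
\end{remark}

Finally, the same method decides which one-sided statements are possible for smooth functionals of a conditional distribution. Let $X$ be uniform on $[0,1]$, let $W$ take finitely many values, and let $\eta(x)$ be the vector of conditional probabilities of $W$ given $X=x$. The model consists of all continuous $\eta$ with values in a fixed convex and relatively open subset $O$ of the interior of the probability simplex.

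\begin{theorem}
\label{thm:convex}
Let $\theta:=\int_0^1\Psi(\eta(x))\dd x$, where $\Psi:O\to\R$ is twice continuously differentiable. Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item There is a consistent estimator $L_n$ of $\theta$ with $\liminf_nP^n(L_n\le\theta)>0$ for every $P$.
\item For every $\alpha\in(0,1)$ there is a consistent estimator $L_n$ of $\theta$ with $P^n(L_n\le\theta)\ge1-\alpha$ for all $P$ and $n$.
\item $\Psi$ is convex.
\end{enumerate}
\end{theorem}

The conditional entropy and the expected conditional variance therefore admit consistent upper confidence bounds but no lower ones. For the average effect of a binary treatment on a binary outcome we have $\Psi(\eta)=\eta_{11}/(\eta_{11}+\eta_{10})-\eta_{01}/(\eta_{01}+\eta_{00})$, which is neither convex nor concave, so that neither bound exists. This is a pointwise counterpart of the negative results of \citet{robins1997} on uniform inference.

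\section{Finite sample properties}
\label{sec:finite}

We return to the bootstrap interval \eqref{eq:interval} and address three questions:
\begin{enumerate}[(1)]
\item How large is the bias of $\xi_n$ at a given sample size?
\item For which distributions does the interval cover $\xi$ with the nominal probability?
\item Can another interval of comparable length do better?
\end{enumerate}
The first question has an answer that needs no assumption on the distribution. In particular, ties are allowed in both coordinates.

\begin{theorem}
\label{thm:bias}
Let $Y$ be non-constant, let $n\ge4$, and define
$$
b_n:=\frac{n-1}{2s}\int_0^1\Omega_P(h)(1-h)^{n-2}\dd h.
$$
Then $\E\xi_n=\xi-b_n+\cO(1/n)$ and
\begin{equation}
\label{eq:twosided}
\frac1{80}\,w_P(1/n)^2\le 2s\,b_n\le5\,w_P(1/n)^2.
\end{equation}
If $Y$ has a continuous distribution function, then $|\E\xi_n-\xi+b_n|\le13/n$, and for every $\alpha\in(0,1)$
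\begin{equation}
\label{eq:lower}
P^n\bigg(\xi\ge\xi_n-9\sqrt{\frac{\log(1/\alpha)}{2n}}-\frac{13}n\bigg)\ge1-\alpha.
\end{equation}
\end{theorem}

Up to a term of order $1/n$, the bias is always downward, and its size is that of the squared modulus at scale $1/n$. This answers the second question as well. We write $\Phi$ for the standard normal distribution function.

\begin{corollary}
\label{cor:coverage}
Suppose that \eqref{eq:clt} holds and that $\hat\sigma_n\to\sigma$ in probability. With $\beta_n:=\sqrt n\,b_n/\sigma$, it holds that
$$
P^n(\xi\in I_n)=\Phi(\beta_n+z)-\Phi(\beta_n-z)+o(1).
$$
The asymptotic coverage of $I_n$ equals $1-\alpha$ if and only if $w_P(h)=o(h^{1/4})$, and it is smaller otherwise. It is positive if and only if $w_P(h)=\cO(h^{1/4})$. The lower endpoint is always valid, that is, $\liminf_nP^n(\xi\ge\xi_n-z\hat\sigma_n/\sqrt n)\ge1-\alpha/2$.
\end{corollary}

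\begin{remark}
The condition $w_P(h)=o(h^{1/4})$ is mild. If $Y$ is stochastically monotone in $X$, then bounding the square in \eqref{eq:modulus} by the absolute value gives $\Omega_P(h)\le h$. If $X$ is discrete with point masses $p_1,p_2,\ldots$, then $G_P(\cdot,y)$ is constant on intervals of these lengths, and so $\Omega_P(h)\le\sum_j\min(p_j,h)$. This is $o(\sqrt h)$ whenever $\sum_j\sqrt{p_j}<\infty$, whatever the dependence between $X$ and $Y$. The bias is therefore negligible in the Poisson model simulated by \citet{dettekroll2025}.
\end{remark}

For the third question, let $\hat\sigma_n$ be consistent for $\sigma$ at every copula with $\xi<1$. The estimators of \citet{linhan2022} and \citet{dettekroll2025} have this property.

\begin{corollary}
\label{cor:optimal}
Let $\omega:(0,1]\to(0,\infty)$ be non-decreasing and concave, and let $\mathcal M_\omega$ be the set of all copulas with $\xi<1$ and $w_P=o(\omega)$. Then the following statements are equivalent:
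\begin{enumerate}[(i)]
\item Some sequence of intervals has length $\cO_\PP(n^{-1/2})$ at every copula with a density in $C^\infty([0,1]^2)$, and positive asymptotic coverage at every $P\in\mathcal M_\omega$.
\item $P^n(\xi\in I_n)\to1-\alpha$ for every $P\in\mathcal M_\omega$.
\item $\omega(h)=\cO(h^{1/4})$.
\end{enumerate}
\end{corollary}

The competitor in (i) may know the margins, may be longer than $I_n$ by any constant factor, and only needs to cover with some positive probability. Even so, it cannot gain as much as a logarithmic factor in the smoothness it requires.

\section{Conclusions}
\label{sec:conclusions}

Chatterjee's rank correlation is consistent and asymptotically normal in great generality, and its variance can be estimated by the $m$ out of $n$ bootstrap. We have shown that a two-sided confidence interval of the same generality nevertheless does not exist. Neither a different resampling scheme, nor a bias correction, nor a different measure of complete dependence can change this.

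For practice, the two ends of the bootstrap interval should be read differently. The lower end is valid without any smoothness, so the data alone can certify that dependence is strong. The upper end rests on the condition $w_P(h)=o(h^{1/4})$. Some condition of this kind is unavoidable, and for intervals of length $n^{-1/2}$ the function $h^{1/4}$ cannot be improved.

Theorem \ref{thm:principle} suggests caution more generally when pointwise asymptotics are offered as a way around an impossibility result. It is an existence statement, however, and it gives no bound on the constant factor that is lost in passing to uniform validity.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:principle}}

We first record a closedness property of coverage probabilities.

\begin{lemma}
\label{lem:closed}
Let $\cP$ be a metric space of distributions in which convergence implies convergence in total variation, let $\theta$ be continuous, and let $C_n$ be closed, possibly unbounded, random intervals. Then
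$$
F(N,\delta):=\big\{P\in\cP: P^n(\theta(P)\in C_n)\ge\delta\text{ for all }n\ge N\big\}
$$
is closed for all $N\in\mathbb N$ and $\delta>0$.
\end{lemma}

\begin{proof}
Let $P_k\in F(N,\delta)$ converge to $P$ and fix $n\ge N$. Since $P_k^n\to P^n$ in total variation, we have $\limsup_kP^n(\theta(P_k)\in C_n)\ge\delta$. If $\theta(P_k)\in C_n$ for infinitely many $k$, then $\theta(P)\in C_n$, because $C_n$ is closed. The reverse Fatou lemma gives $P^n(\theta(P)\in C_n)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
The set $\{\gamma>0\}$ is the union of the closed sets $F(N,1/N)$. As it is not meagre, one of them, say $F(N,\delta)$, has non-empty interior in $\cP$. It therefore contains all elements of $\cP$ in some ball around a point $P_0\in\mathcal S$. Since $\cP$ is bounded and convex, there is $\tau\in(0,1/d]$ such that
$$
P_{[j]}:=(1-j\tau)P_0+j\tau P\in F(N,\delta)\qquad\text{for all }P\in\cP\text{ and }j=1,\ldots,d.
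$$
By (b) and Lagrange interpolation at the nodes $0,\tau,\ldots,d\tau$, there are real numbers $\lambda_0,\ldots,\lambda_d$, depending only on $\tau$ and $d$, such that
\begin{equation}
\label{eq:lagrange}
\theta(P)=\lambda_0\theta(P_0)+\sum_{j=1}^d\lambda_j\theta(P_{[j]})\qquad\text{for all }P\in\cP.
\end{equation}

A sample from $P$ can be turned into a sample from $P_{[j]}$ without knowledge of $P$: independently for each observation, keep it with probability $j\tau$ and otherwise replace it by a fresh draw from $P_0$. Choose $B\in\mathbb N$ with $d(1-\delta)^B\le\alpha$, and put $K:=\max(dB,B^d)$ and $m:=\lfloor n/K\rfloor$. If $m<N$, let $C_n':=\R$. Otherwise, take $dB$ disjoint blocks of $m$ observations, indexed by $j\le d$ and $b\le B$. Turn block $(j,b)$ into a sample from $P_{[j]}$, and let $C^{j,b}$ be the interval $C_m$ computed from it. Using sums of sets, define
\begin{equation}
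\label{eq:honestset}
D_j:=\bigcup_{b=1}^BC^{j,b},\qquad C_n':=\lambda_0\theta(P_0)+\sum_{j=1}^d\lambda_jD_j.
\end{equation}
For fixed $j$, the intervals $C^{j,b}$ are independent, and each contains $\theta(P_{[j]})$ with probability at least $\delta$. With probability at least $1-d(1-\delta)^B$ we thus have $\theta(P_{[j]})\in D_j$ for all $j$, and (i) follows from \eqref{eq:lagrange}.

The set $C_n'$ is a union of $B^d$ closed intervals, and
$$
|C_n'|\le B^d\sum_{j=1}^d|\lambda_j|\max_{b\le B}|C^{j,b}|.
$$
If $P\in\mathcal Q$, then $P_{[j]}\in\mathcal Q$, because $\mathcal Q$ is convex and contains $P_0$. Each $|C^{j,b}|$ is distributed as $|C_m|$ under $P_{[j]}$, and $P_{[j]}$ does not depend on $n$. This proves (ii).

If $\{\gamma>1/2\}=\bigcup_NF(N,1/2+1/N)$ is not meagre, we may take $\delta>1/2$. Choose $B$ odd with $d\exp(-2B(\delta-1/2)^2)\le\alpha$. In \eqref{eq:honestset}, let $D_j$ instead be the interval from the median of the left endpoints to the median of the right endpoints of $C^{j,1},\ldots,C^{j,B}$. It contains every point that lies in more than half of these intervals, and its length is at most $\max_b|C^{j,b}|$. Now $C_n'$ is an interval, (i) follows from Hoeffding's inequality, and (ii) follows as before.
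\end{proof}

\subsection{Proof of Theorem \ref{thm:nointerval}}

For a copula $P$ we have $s=1/6$ and $\int_0^1G_P(u,v)\dd u=1-v$. Writing $\|\cdot\|_2$ for the norm of $L_2([0,1]^2)$, we obtain
\begin{equation}
\label{eq:quadratic}
\xi(P)=6\iint\big(G_P(u,v)-(1-v)\big)^2\dd u\dd v=6\|G_P\|_2^2-2.
\end{equation}
The function $G_P(\cdot,v)$ is the Lebesgue density of the measure $P(\,\cdot\times[v,1])$. Hence $G_P$ is affine in $P$, and $\iint|G_P-G_Q|$ is at most the total variation norm of $P-Q$. It follows that $\xi$ satisfies condition (b) of Theorem \ref{thm:principle} with $d=2$ on every set of copulas that satisfies condition (a).

For $a\in[0,1]$ and a measurable $g:[0,1]\to[-1,1]$ with $\int g=0$, let $P_{a,g}$ be the copula with density $p_{a,g}(u,v):=1+a\,g(u)(2v-1)$. Its conditional survival function is $1-v+a\,g(u)v(1-v)$, and therefore
\begin{equation}
\label{eq:example}
\xi(P_{a,g})=\frac{a^2}5\int_0^1g^2,\qquad\Omega_{P_{a,g}}(h)=\frac{a^2}{30}\int_0^{1-h}\big(g(u+h)-g(u)\big)^2\dd u.
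\end{equation}
Fix $\psi\in C^\infty(\R)$ with compact support in $(0,1)$ such that $\int\psi=0$, $|\psi|\le1$, $|\psi'|\le1$ and $\kappa:=\int\psi^2>0$. For $k\in\mathbb N$ and $e\in\{-1,1\}^k$ put $g_e(u):=\sum_{j=1}^ke_j\psi(ku-j+1)$. We write $\Pi$ for the independence copula.

\begin{lemma}
\label{lem:honest}
Let $a_0\in(0,1]$ and $k\ge8n^2a_0^4$. Let $C_n'$ be a confidence set, given as a finite union of random intervals, which covers $\xi$ with probability at least $3/4$ under $P_{a,g_e}$ for all $a\le a_0$ and $e\in\{-1,1\}^k$. Then
$$
\Pi^n\big(|C_n'|\ge\kappa a_0^2/20\big)\ge1/4.
$$
\end{lemma}

\begin{proof}
Fix $a\le a_0$ and let $M_a$ be the average of $P_{a,g_e}^n$ over $e$. For independent uniform sign vectors $e$ and $e'$,
$$
1+\chi^2(M_a,\Pi^n)=\E\Big(1+\frac{a^2\kappa}{3k}\sum_{j=1}^ke_je_j'\Big)^n\le\cosh\Big(\frac{na^2\kappa}{3k}\Big)^k\le\exp\Big(\frac{n^2a^4}k\Big)\le\frac54.
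$$
The probabilities of any event under $M_a$ and $\Pi^n$ thus differ by at most $\frac12\sqrt{1/4}=1/4$. By \eqref{eq:example}, $\xi(P_{a,g_e})=\kappa a^2/5$ for every $e$. Consequently $\Pi^n(t\in C_n')\ge1/2$ for all $t\in[0,t_0]$, where $t_0:=\kappa a_0^2/5$. By Fubini's theorem,
$$
t_0/2\le\E_\Pi\big|C_n'\cap[0,t_0]\big|\le t_0/4+t_0\,\Pi^n\big(|C_n'|\ge t_0/4\big),
$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nointerval}]
Let $\cP$ be either of the two spaces. It satisfies condition (a) of Theorem \ref{thm:principle}. Let $\mathcal S$ be the convex set of its elements with a polynomial density. To see that $\mathcal S$ is dense, smooth a density in both variables with the Bernstein--Durrmeyer kernel
$$
(l+1)\sum_{j=0}^l\binom lj^2(uu')^j\big((1-u)(1-u')\big)^{l-j}.
$$
This kernel is a non-negative polynomial that integrates to one in each of $u$ and $u'$, so the smoothing preserves uniform margins and upper bounds. As $l\to\infty$, the smoothed densities converge in $L_1$, and uniformly if the density is continuous \citep{derriennic1981}.

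Suppose that $\{\gamma>0\}$ is not meagre. Theorem \ref{thm:principle}, with $\mathcal Q=\mathcal S$ and $\varepsilon_n=1$, gives sets $C_n'$ with coverage at least $3/4$ on all of $\cP$ such that $|C_n'|\to0$ in probability under $\Pi$. All the copulas $P_{a,g_e}$ belong to $\cP$. Lemma \ref{lem:honest}, with $a_0=1$ and $k=8n^2$, therefore yields $\Pi^n(|C_n'|\ge\kappa/20)\ge1/4$ for all $n$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:domains} and Corollary \ref{cor:smooth}}

We need two auxiliary results. The first is standard; compare \citet{dembo1994}.

\begin{lemma}
\label{lem:weak}
Let $\nu$ be a finite measure, and let $P_k$ and $P$ have $\nu$-densities $p_k$ and $p$ such that $p_k\to p$ weakly in $L_2(\nu)$. Then $P_k^n\phi\to P^n\phi$ for every $n$ and every bounded measurable function $\phi$ of $n$ observations.
\end{lemma}

\begin{proof}
The product densities $p_k^{\otimes n}$ are bounded in $L_2(\nu^n)$, and their inner products with every function of the form $f_1\otimes\cdots\otimes f_n$ converge to those of $p^{\otimes n}$. Such functions span a dense subspace. Hence $p_k^{\otimes n}\to p^{\otimes n}$ weakly in $L_2(\nu^n)$, and this space contains $\phi$.
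\end{proof}

\begin{lemma}
\label{lem:compact}
In either setting of Theorem \ref{thm:domains}, let $C_n=[L_n,R_n]$ be consistent at every $P\in\cP$, and let $N_n\ge n$ be integers. Then there is a function $\omega$ with $\omega(h)\to0$ as $h\to0$ such that $w_P=\cO(\omega)$ for every $P\in\cP$ with
\begin{equation}
\label{eq:ranges}
\liminf_{n\to\infty}\ \max_{n\le k\le N_n}P^k\big(\xi(P)\le R_k\big)>0.
\end{equation}
\end{lemma}

\begin{proof}
For $M\in\mathbb N$, let $\cP_M:=\cP$ in setting (a). In setting (b), let $\cP_M$ consist of the copulas whose density has $L_2$-norm at most $M$. Put
$$
F_M:=\Big\{P\in\cP_M:\max_{n\le k\le N_n}P^k\big(\xi(P)\le R_k\big)\ge1/M\text{ for all }n\ge M\Big\}.
$$
Every $P$ that satisfies \eqref{eq:ranges} lies in some $F_M$. We claim that $\{G_P:P\in F_M\}$ is relatively compact in $L_2([0,1]^2)$.

Let $(P_j)$ be a sequence in $F_M$. Passing to a subsequence, we may assume that $\xi(P_j)$ converges to some $t$ and that $P_j$ converges weakly to some $P\in\cP_M$. In setting (b) we may also assume that the densities converge weakly in $L_2$. In both settings,
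\begin{equation}
\label{eq:convergence}
P_j^k(R_k\ge x)\xrightarrow[j\to\infty]{}P^k(R_k\ge x)\qquad\text{for all }k\in\mathbb N\text{ and }x\in\R.
\end{equation}
In setting (b) this is Lemma \ref{lem:weak}. In setting (a) it holds because there are finitely many rank configurations, and the boundary of each consists of samples with ties, which form a $P^k$-null set.

For $x<t$, the definition of $F_M$ and \eqref{eq:convergence} give $\max_{n\le k\le N_n}P^k(R_k\ge x)\ge1/M$ for all $n\ge M$. Since $R_k\to\xi(P)$ in probability under $P$, it follows that $\xi(P)\ge x$. Thus $\xi(P)\ge t$, which by \eqref{eq:quadratic} means that $\lim_j\|G_{P_j}\|_2\le\|G_P\|_2$. Moreover, $G_{P_j}\to G_P$ weakly in $L_2$. Indeed, these functions are uniformly bounded, and their integrals over $[0,u]\times[0,v]$ equal $\int_0^vP_j([0,u]\times[y,1])\dd y$, which converges to the corresponding integral for $P$. Hence
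$$
\|G_{P_j}-G_P\|_2^2=\|G_{P_j}\|_2^2-2\langle G_{P_j},G_P\rangle+\|G_P\|_2^2\xrightarrow[j\to\infty]{}0,
$$
and the claim is proved.

We have $|w_P(h)-w_Q(h)|\le2\|G_P-G_Q\|_2$ for all $h$, and $w_P(h)\to0$ for each $P$. By the claim, $\omega_M(h):=\sup_{P\in F_M}w_P(h)$ therefore tends to $0$ as $h\to0$, where $\sup\emptyset:=0$. Since $\omega_M\le1$, the function $\omega(h):=h+\sum_M2^{-M}\omega_M(h)$ also tends to $0$, and $w_P\le2^M\omega$ for $P\in F_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
Lemma \ref{lem:compact} with $N_n=n$ shows that (i) implies (ii). Theorem \ref{thm:bias} and the variance bound \eqref{eq:variance}, which are proved independently below, give $\xi_n-\xi=\cO_\PP(n^{-1/2}+w_P(1/n)^2)$. So (ii) implies (iii) with $\varepsilon_n:=n^{-1/4}+|\omega(1/n)|$. Finally, (iii) implies (i), because the intervals $[\xi_n-\varepsilon_n,\xi_n+\varepsilon_n]$ depend only on the ranks and are consistent at every copula.
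\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Given a sample from a copula, apply $\Phi^{-1}$ to both coordinates and then compute $C_n$. The transformation does not change $\xi$, so the resulting intervals are consistent in setting (b). Let $\omega$ be the function from Lemma \ref{lem:compact}.

For each $j\in\mathbb N$, divide $[1-2^{1-j},1-2^{-j})$ into at least two cells of equal length $h_j$, where $h_j$ is so small that $\omega(h_j)\le2^{-j}$. On these cells, let $g$ consist of rescaled copies of $\psi$ with alternating signs. Then $g$ is infinitely differentiable on $[0,1)$, $|g|\le1$ and $\int g=0$. On all but the last cell of the $j$-th group we have $g(u+h_j)=-g(u)$. By \eqref{eq:example},
$$
\Omega_{P_{a,g}}(h_j)\ge a^2\kappa\,2^{-j}/15,
$$
so that $w_{P_{a,g}}$ is not $\cO(\omega)$. Hence \eqref{eq:ranges} fails for $P_{a,g}$. The distribution with density $p_{a,g}(\Phi(x),\Phi(y))\Phi'(x)\Phi'(y)$ has all the stated properties.
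\end{proof}

\subsection{Proof of Theorem \ref{thm:tests} and Corollary \ref{cor:anymeasure}}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
For (i) we localise and randomise the classical approximation of independence by complete dependence \citep{kimeldorf1978}. The completely dependent copulas are the distributions $P_f$ of $(U,f(U))$, where $f:[0,1]\to[0,1]$ preserves Lebesgue measure. Identify maps that agree almost everywhere, and use the metric $|\{f\ne f'\}|$. This space is complete, since every Cauchy sequence has a subsequence that is eventually constant at almost every point. The map $f\mapsto P_f$ is continuous in total variation, so the sets
$$
F_N:=\{f:P_f^n\phi_n\le\beta-1/N\text{ for all }n\ge N\}
$$
are closed. By assumption they cover the space. Baire's theorem gives $N$, $f_0$ and $\varepsilon\in(0,1)$ such that $f\in F_N$ whenever $|\{f\ne f_0\}|\le\varepsilon$.

The set $A:=\{f_0<\varepsilon\}$ has measure $\varepsilon$. Let $Q$ be the distribution of $(U,Y)$, where $Y=f_0(U)$ if $U\notin A$, and $Y$ is an independent uniform variable on $[0,\varepsilon)$ if $U\in A$. Then $Q$ is a copula and is not completely dependent.

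For $M\in\mathbb N$, split $A$ into the sets $A_j:=\{j\varepsilon\le Mf_0<(j+1)\varepsilon\}$, $j=0,\ldots,M-1$. Let $\zeta_0,\ldots,\zeta_{M-1}$ be independent and uniform on $[0,\varepsilon)$, and define
$$
f_\zeta:=(Mf_0+\zeta_j)\bmod\varepsilon\quad\text{on }A_j,\qquad f_\zeta:=f_0\quad\text{outside }A.
$$
Given $U\in A_j$, the variable $Mf_0(U)$ is uniform on an interval of length $\varepsilon$. Hence every $f_\zeta$ preserves Lebesgue measure, and so it belongs to $F_N$.

Now let $U_1,\ldots,U_n$ be independent uniform variables, independent of $\zeta$. With probability at least $1-n^2/M$, no $A_j$ contains two of them. Conditionally on such $U_1,\ldots,U_n$, the values $f_\zeta(U_i)$ with $U_i\in A$ are independent and uniform on $[0,\varepsilon)$, exactly as under $Q$. For $n\ge N$ we obtain
$$
Q^n\phi_n\le\E_\zeta\big[P_{f_\zeta}^n\phi_n\big]+n^2/M\le\beta-1/N+n^2/M.
$$
Letting $M\to\infty$ proves (i).

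For (ii), the conditionally independent distributions are the $P_{f,g}$ with densities
$$
\tfrac14\big(1+yf(x)\big)\big(1+zg(x)\big),
$$
where $f,g:[0,1]\to(-1,1)$ are continuous. The pairs $(f,g)$ form an open subset of $C([0,1])^2$, in which Baire's theorem holds. The sets
$$
F_N:=\{(f,g):P_{f,g}^n\phi_n\le1-1/N\text{ for all }n\ge N\}
$$
are relatively closed, and their union consists of all pairs with $\limsup_nP_{f,g}^n\phi_n<1$. It suffices to show that they have no interior points.

Suppose that $(f,g)$ is an interior point of $F_N$, and put $S_k(x):=\sin(2\pi kx)$. For some $a>0$ we have $(f+aS_k,g+aS_k)\in F_N$ for all $k$. Since $S_k\to0$ and $S_k^2\to1/2$ weakly in $L_2$, the corresponding densities converge weakly to
$$
\tfrac14\big\{\big(1+yf(x)\big)\big(1+zg(x)\big)+a^2yz/2\big\}.
$$
For small $a$, this is the density of a distribution $Q$ in the model, and $\mathrm{Cov}(Y,Z\mid X)=a^2/2\ne0$ under $Q$. Lemma \ref{lem:weak} gives $Q^n\phi_n\le1-1/N$ for all $n\ge N$, contrary to the assumption.
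\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anymeasure}]
Suppose that $\gamma(P)>1/2$ for all copulas. Theorem \ref{thm:tests} (i), applied to $\phi_n:=\mathbf 1\{1\notin C_n\}$ with $\beta=1/2$, gives a copula $Q$ with $\varrho(Q)\ne1$ and $\liminf_nQ^n(1\in C_n)>1/2$. Since also $\gamma(Q)>1/2$, the probability that $C_n$ contains both $1$ and $\varrho(Q)$ has a positive lower limit. So $|C_n|$ does not tend to $0$ in probability under $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Clearly (ii) implies (i). Suppose that (i) holds and that $\Psi$ is not convex. Then there are a relatively open ball $O'\subseteq O$, a vector $b$ with coordinate sum zero and $c>0$ such that the second derivative of $\Psi$ in direction $b$ is at most $-c$ on $O'$. The continuous functions $\eta$ with values in $O'$ form an open subset of a complete metric space, and $\theta$ is continuous on it. By Lemma \ref{lem:closed}, applied to $C_n=[L_n,\infty)$, and Baire's theorem, some $F(N,1/N)$ has an interior point $\eta$ in this subset. For some $a>0$, all the functions $\eta_k:=\eta+aS_kb$ therefore take values in $O'$ and lie in $F(N,1/N)$. By Taylor's formula and the Riemann--Lebesgue lemma,
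$$
\theta(\eta_k)\le\theta(\eta)+a\int_0^1S_k\,b^\top\nabla\Psi(\eta)\dd x-\frac{ca^2}4\le\theta(\eta)-\frac{ca^2}8
$$
for large $k$. Since $\eta_k\to\eta$ weakly in $L_2$, Lemma \ref{lem:weak} shows that the event $\{L_n\le\theta(\eta)-ca^2/8\}$ has probability at least $1/N$ under $\eta$ for all $n\ge N$. This contradicts consistency, so (i) implies (iii).

Now let $\Psi$ be convex. For a step function $e:[0,1]\to O$ with rational values and rational jump points, let $f_e(x,w)$ be the value, at the vertex $w$ of the simplex, of the affine function tangent to $\Psi$ at $e(x)$. By convexity, $\E f_e(X,W)\le\theta$. Approximating $\eta$ uniformly by such step functions shows that $\sup_e\E f_e(X,W)=\theta$. Enumerate these bounded functions as $f_1,f_2,\ldots$ and put
$$
L_n:=\max_{j\le n}\bigg\{\frac1n\sum_{i=1}^nf_j(X_i,W_i)-\|f_j\|_\infty\sqrt{\frac{2\log(n^2/\alpha)}n}\bigg\}.
$$
Hoeffding's inequality and a union bound give $P^n(L_n>\theta)\le\alpha/n$. The law of large numbers gives $\liminf_nL_n\ge\theta$ almost surely. Thus (iii) implies (ii).
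\end{proof}

\subsection{Proof of Theorem \ref{thm:bias} and Corollaries \ref{cor:coverage} and \ref{cor:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Let $U_i$ be constructed from $X_i$ as in Section \ref{sec:main}. Sorting by the $U_i$ is the same as sorting by the $X_i$ with ties resolved at random, and $\PP(Y\ge y\mid U)=\PP(Y\ge y\mid X)$. We may therefore work with the independent pairs $(U_i,Y_i)$. Put
$$
q_n:=\frac1{n^2}\sum_{i=1}^{n-1}|r_{i+1}-r_i|,\qquad s_n:=\frac1{n^3}\sum_{i=1}^nl_i(n-l_i),
$$
so that $\xi_n=1-q_n/(2s_n)$ whenever $s_n>0$. Note that
\begin{equation}
\label{eq:rankdiff}
|r_{i+1}-r_i|=\sum_{j=1}^n\big|\mathbf 1\{Y_{(i+1)}\ge Y_j\}-\mathbf 1\{Y_{(i)}\ge Y_j\}\big|.
\end{equation}

We first bound the fluctuations of $q_n$. Insert one observation into a sample of size $n-1$. By \eqref{eq:rankdiff}, each of the $n-2$ existing rank differences increases by $0$ or $1$. Then either one difference is replaced by two, or one is appended at an end. By the triangle inequality, this increases the sum by an amount between $0$ and $2(n-1)$. The total increase thus lies in $[0,3(n-1)]$, and replacing one observation changes $n^2q_n$ by at most $3(n-1)$. The Efron--Stein inequality gives
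\begin{equation}
\label{eq:variance}
\mathrm{Var}(q_n)\le9/n.
\end{equation}

Next we compute $\E q_n$. Write $G(u):=G_P(u,\cdot)\in L_2(\mu)$ and $v(u):=\int G(u)(1-G(u))\dd\mu\le1/4$. By the law of total variance, $\int_0^1v(u)\dd u=s(1-\xi)$. Put
$$
\Delta(u,u'):=\int\big\{G(u)(1-G(u'))+G(u')(1-G(u))\big\}\dd\mu=v(u)+v(u')+\|G(u')-G(u)\|_{L_2(\mu)}^2,
$$
and note that the integrand lies in $[0,1]$. Condition on $U_1=u$, on $U_2=u+h$, and on the event that no other $U_j$ lies between them. The $Y_j$ remain independent. For $j\ge3$, the distribution of $Y_j$ is that of $Y$ given $U\notin(u,u+h)$, which differs from $\mu$ by at most $h$ on every event. In the sum \eqref{eq:rankdiff} for this pair of neighbours, each term with $j\ge3$ therefore has conditional expectation within $h$ of $\Delta(u,u+h)$. The terms with $j\in\{1,2\}$ contribute $0$ or $1$ in total. So the conditional expectation of the rank difference is within $nh+2$ of $n\Delta(u,u+h)$. The gaps between the order statistics $U_{(1)}<\cdots<U_{(n)}$ sum to at most one. Summing over all pairs of neighbours gives
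$$
\bigg|n^2\,\E q_n-n\,\E\sum_{i=1}^{n-1}\Delta(U_{(i)},U_{(i+1)})\bigg|\le3n.
$$
The terms $v(U_{(i)})+v(U_{(i+1)})$ sum to $2\sum_{i=1}^nv(U_i)$ up to an error of at most $1/2$. Furthermore,
$$
\E\sum_{i=1}^{n-1}\|G(U_{(i+1)})-G(U_{(i)})\|_{L_2(\mu)}^2=n(n-1)\int_0^1\Omega_P(h)(1-h)^{n-2}\dd h=2ns\,b_n.
$$
Altogether,
\begin{equation}
\label{eq:meanq}
\big|\E q_n-2s(1-\xi+b_n)\big|\le4/n.
\end{equation}

If $Y$ has a continuous distribution function, then $s=1/6$ and $\xi_n=1-3n^2q_n/(n^2-1)$. Since $n^2q_n\le(n-1)^2$, this differs from $1-3q_n$ by at most $3/n^2\le1/n$. Hence \eqref{eq:meanq} yields $|\E\xi_n-\xi+b_n|\le13/n$. Replacing one observation changes $\xi_n$ by at most $9/(n+1)$. The bounded differences inequality \citep{mcdiarmid1989} gives $\PP(\xi_n-\E\xi_n>t)\le\exp(-2nt^2/81)$, and \eqref{eq:lower} follows because $b_n\ge0$.

For general $Y$, the statistic $s_n=n^{-3}\sum_{i,j,k}\mathbf 1\{Y_j\ge Y_i>Y_k\}$ is a $V$-statistic with a bounded kernel of mean $s>0$. Thus $\E s_n-s$ and $\E(s_n-s)^2$ are $\cO(1/n)$, and $\PP(s_n<s/2)$ is exponentially small. As $|\xi_n|\le1+n^3$, this event is negligible. On its complement,
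$$
\frac{q_n}{s_n}=\frac{q_n}s-\frac{q_n(s_n-s)}{s^2}+\cO\big((s_n-s)^2\big).
$$
By \eqref{eq:variance}, $\E[q_n(s_n-s)]=\mathrm{Cov}(q_n,s_n)+\E q_n\,(\E s_n-s)=\cO(1/n)$. Together with \eqref{eq:meanq}, this proves $\E\xi_n=\xi-b_n+\cO(1/n)$.

It remains to prove \eqref{eq:twosided}. We have $2sb_n=\E\,\Omega_P(H)$, where $H$ has density $(n-1)(1-h)^{n-2}$ on $[0,1]$, so that $\E H=1/n$ and $\E H^2\le2/n^2$. By Minkowski's inequality, $\Omega_P^{1/2}$ is subadditive. Hence $\Omega_P(H)\le(1+nH)^2w_P(1/n)^2$, which gives the upper bound.

For the lower bound, let $t,h\le1/n\le1/4$. Compare $G(u)$ and $G(u+t)$ through the point $u+t+h$ if $u\le1/2$, and through the point $u-h$ if $u>1/2$. This gives $\Omega_P(t)\le4\Omega_P(t+h)+4\Omega_P(h)$. Averaging over $h\in[0,1/n]$, we obtain
$$
w_P(1/n)^2\le8n\int_0^{2/n}\Omega_P(h)\dd h.
$$
On $[0,2/n]$, the density of $H$ is at least $(n-1)e^{-2}\ge n/10$, and the lower bound follows.
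\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coverage}]
By Theorem \ref{thm:bias}, $\sqrt n(\xi_n-\xi)=T_n-\sigma\beta_n+o(1)$. By Slutsky's lemma and P\'olya's theorem, the distribution functions of $T_n\pm z\hat\sigma_n+o(1)$ converge uniformly to those of $\mathcal N(\pm z\sigma,\sigma^2)$. This gives the formula for the coverage. It also shows that the lower endpoint is at most $\xi$ with probability $\Phi(\beta_n+z)+o(1)\ge1-\alpha/2+o(1)$. The function $\beta\mapsto\Phi(\beta+z)-\Phi(\beta-z)$ decreases strictly from $1-\alpha$ to $0$ on $[0,\infty)$. By \eqref{eq:twosided} and the monotonicity of $w_P$, the sequence $\beta_n$ tends to zero if and only if $w_P(h)=o(h^{1/4})$, and it is bounded if and only if $w_P(h)=\cO(h^{1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
By \citet{linhan2022}, \eqref{eq:clt} holds at every copula with $\xi<1$. So (iii) implies (ii) by Corollary \ref{cor:coverage}. Copulas with a density have $\xi<1$, and hence (ii) implies (i) with $C_n=I_n$.

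Suppose that (i) holds and (iii) fails. Then $n^{1/4}\omega(1/n)$ is unbounded. By concavity, $\omega(h)/h$ is non-increasing, so it tends to infinity as $h\to0$. Consider the Banach space of continuous functions $p$ on $[0,1]^2$ with finite norm
$$
\|p\|_\omega:=\|p\|_\infty+\sup_{u\ne u',\,v}\frac{|p(u,v)-p(u',v)|}{\omega(|u-u'|)}.
$$
Let $\mathcal S$ be the convex set of copulas with a density $p\in C^\infty([0,1]^2)$ such that $\|p-1\|_\omega\le1/2$, and let $\cP$ be its closure in this norm. The property
$$
\sup_{|u-u'|\le h,\,v}|p(u,v)-p(u',v)|=o(\omega(h))
$$
holds for smooth densities and is preserved under limits in $\|\cdot\|_\omega$. The left-hand side bounds $w_P(h)$, so $\cP\subseteq\mathcal M_\omega$. Thus $\gamma>0$ on all of the complete space $\cP$. Theorem \ref{thm:principle} with $\mathcal Q=\mathcal S$ gives sets $C_n'$ with coverage at least $3/4$ on $\cP$ and $|C_n'|=\cO_\PP(n^{-1/2})$ under $\Pi$.

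Fix $M\in\mathbb N$, and put $a_0:=Mn^{-1/4}$ and $k:=8M^4n=8n^2a_0^4$. For $e\in\{-1,1\}^k$ we have $|g_e(u)-g_e(u')|\le\min(2,k|u-u'|)$. Monotonicity and concavity give $\omega(h)\ge\min(1,kh)\,\omega(1/k)$ and $\omega(1/k)\ge\omega(1/n)/(8M^4)$. For $a\le a_0$ it follows that
$$
\|p_{a,g_e}-1\|_\omega\le a_0+\frac{2a_0}{\omega(1/k)}\le\frac M{n^{1/4}}+\frac{16M^5}{n^{1/4}\omega(1/n)}.
$$
This is at most $1/2$ for infinitely many $n$. For these $n$, all the copulas $P_{a,g_e}$ lie in $\cP$, and Lemma \ref{lem:honest} gives
$$
\Pi^n\big(\sqrt n\,|C_n'|\ge\kappa M^2/20\big)\ge1/4.
$$
As $M$ was arbitrary, this contradicts $|C_n'|=\cO_\PP(n^{-1/2})$. Hence (i) implies (iii).
\end{proof}

\end{document}
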